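\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hardy's theorem for the scattering transform in 2D]{Hardy's theorem and a functional equation for the scattering transform in two dimensions}
\author{Claude}
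\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp form of Hardy's uncertainty principle for the $\db$ scattering transform, the nonlinear Fourier transform attached to the defocusing Davey--Stewartson II equation and to the planar Calder\'on problem. The threshold is the same as in the linear case. It is attained, for every value of the $L^2$ norm, by a self-dual potential, which generates an exact Schwartz solution of the Davey--Stewartson equation. We also prove that the transform satisfies a functional equation with Gamma factors. It follows that on rotationally equivariant potentials of any size the transform is conjugate, by an explicit map, to the linear Fourier transform. In this class, which contains the potentials of radial conductivities, we classify the extremals in Hardy's theorem and obtain a Paley--Wiener theorem.
\end{abstract}

\maketitle

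\section{Introduction}
Let $q$ be a complex-valued function in the Schwartz class $\Sch$ on $\R^2\simeq\C$. We write $z=x_1+ix_2$ and $e_k(z)=e^{i(kz+\bar k\bar z)}$ for $k\in\C$, and we denote Lebesgue measure by $dA$. The scattering transform of $q$ is the function
\begin{equation}\label{defS}
\cS q(k)=\frac1{2\pi i}\int_\C e_k(z)\,\overline{q(z)}\,\big(m_+(z,k)+m_-(z,k)\big)\,dA(z),
\end{equation}
where $m_\pm(\cdot,k)$ are the solutions of
\begin{equation}\label{defm}
\db m_\pm=\pm e_{-k}\,q\,\overline{m_\pm},\qquad m_\pm\to1\ \text{ as }|z|\to\infty .
\end{equation}
The map $\cS$ extends to a norm-preserving involution of $L^2(\C)$, see \cite{NRT}. Its linearisation at $q=0$ is the Fourier transform, in the antilinear form
\[
\cF q(k)=\frac1{\pi i}\int_\C e_k\,\bar q\,dA .
\]
A theorem of Hardy \cite{H} (see \cite{Th} for several variables) says that the bounds $|q(z)|\le Ce^{-\alpha|z|^2}$ and $|\cF q(k)|\le Ce^{-\beta|k|^2}$ force $q=0$ if $\alpha\beta>1$, and $q=c\,e^{-\alpha|z|^2}$ if $\alpha\beta=1$. We study the corresponding question for $\cS$.

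\begin{prob}
For which $\alpha,\beta>0$ is there a potential $q\ne0$ such that
\begin{equation}\label{gauss}
|q(z)|\le Ce^{-\alpha|z|^2},\qquad |\cS q(k)|\le Ce^{-\beta|k|^2}\ ?
\end{equation}
\end{prob}

The transform $\cS$ has two main uses. It linearises the defocusing Davey--Stewartson II equation
\begin{equation}\label{ds}
i\partial_tu+\Box u+V[u]\,u=0,\qquad \Box=\partial_1^2-\partial_2^2,\quad V[u]=-8\,\Box\Delta^{-1}|u|^2 .
\end{equation}
It also solves the Calder\'on problem in the plane: if $q=-\frac12\partial\log\sigma$ for a conductivity $\sigma$ equal to $1$ outside a disc, then the boundary measurements determine $\cS q$, and hence $\sigma$ (see \cite{BU}, \cite{NRT}). This second use leads to a question of Paley--Wiener type.

\begin{prob}
Describe the scattering transforms of the potentials supported in a given disc.
\end{prob}

Neither problem is perturbative. The term of order $2j+1$ in the expansion of $\cS q$ combines $2j+1$ frequencies of $q$, so it has no reason to inherit a Gaussian bound from $\cF q$. We know of no earlier example of a potential $q\neq0$ satisfying \eqref{gauss}, however small $\alpha$ and $\beta$ are.

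The analogy between $\cS$ and $\cF$ has been studied at length. The transform goes back to Fokas and Ablowitz \cite{FA}. Its theory on $\Sch$ is due to Beals and Coifman \cite{BC} and to Sung \cite{Su}. The Plancherel theorem was extended to small $L^2$ potentials in \cite{B}, to weighted Sobolev spaces in \cite{P} and \cite{AFR}, and to all of $L^2$ by Nachman, Regev and Tataru \cite{NRT}. The exchange of smoothness and decay is known at polynomial rates \cite{P}, \cite{BOP}. Even for radial potentials, the previous exact information about $\cS q$ that we are aware of concerns the point $k=0$, where \eqref{defm} reduces to an ordinary differential equation \cite{AKMM}, and the asymptotics for large $k$ \cite{KSS}.

\smallskip
We say that a function $g$ on $\C$ has \emph{degree} $n\in\Z$ if $g(\eta z)=\eta^ng(z)$ whenever $|\eta|=1$, and that it is \emph{equivariant} if it has some degree. Radial functions have degree $0$, and the potentials of radial conductivities have degree $-1$. Our first two theorems solve Problem 1.

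\begin{theo}\label{thQ}
For every $\mu>0$ there is a positive, radial, decreasing function $Q_\mu\in\Sch$ such that
\[
\cS Q_\mu=-iQ_\mu,\qquad \|Q_\mu\|_{L^2}^2=\pi\mu,\qquad
\lim_{|z|\to\infty}e^{2|z|^2}Q_\mu(z)^2=\frac1\pi\cos\Big(\pi\sqrt{\tfrac14-2\mu}\Big).
\]
Moreover, equation \eqref{ds} has the exact solution
\begin{equation}\label{exact}
u(t,z)=\frac1{\sqrt{1+16t^2}}\;Q_\mu\Big(\frac z{\sqrt{1+16t^2}}\Big)\exp\frac{4it(x_1^2-x_2^2)}{1+16t^2}.
\end{equation}
\end{theo}

\begin{theo}\label{thH}
Let $\alpha,\beta>0$.
\begin{enumerate}
\item[(i)] If $\alpha\beta>1$, the only $q\in L^2(\C)$ satisfying \eqref{gauss} is $q=0$.
\item[(ii)] If $\alpha\beta\le1$, then \eqref{gauss} holds for $q(z)=\eta\sqrt\alpha\,Q_\mu(\sqrt\alpha\,z)$, for all $\mu>0$ and $|\eta|=1$.
\item[(iii)] If $\alpha\beta=1$, these are the only nonzero equivariant potentials satisfying \eqref{gauss}.
\end{enumerate}
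\end{theo}

To state the third theorem, let $q\in\Sch$ have degree $n$, put $p(x)=2e^xq(e^x)$ for $x\in\R$, and consider the Zakharov--Shabat system
\begin{equation}\label{zs}
U_1'=p(x)e^{2i\xi x}U_2,\qquad U_2'=\overline{p(x)}e^{-2i\xi x}U_1,\qquad \xi\in\R .
\end{equation}
Let $B_q(\xi)$ be the value $U_1(+\infty)$ of the solution with $U(-\infty)=(0,1)$. To first order in $q$ this is the Mellin transform
\[
\cM q(\xi)=2\int_0^\infty q(r)\,r^{2i\xi}\,dr .
\]
We define $\cN q$ to be the $L^2$ function of degree $n$ such that $\cM\cN q=B_q$.

\begin{theo}\label{thL}
The map $\cN$ is injective on equivariant Schwartz functions, and for all of them
\begin{equation}\label{conj}
\cN\cS q=\cF\cN q .
\end{equation}
An equivariant $s\in\Sch$ is the scattering transform of a potential supported in $\{|z|\le R\}$ if and only if $\cN s$ extends from $\R^2$ to an entire function of $(k_1,k_2)\in\C^2$ bounded by $C\exp(2R\,|(\Imm k_1,\Imm k_2)|)$.
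\end{theo}

There is no smallness assumption in any of these results. Formula \eqref{conj} replaces the family of $\db$-problems \eqref{defm} by one direct and one inverse scattering problem on the line, with a Hankel transform in between. It also describes the scattering transforms of all smooth radial conductivities; see the remark in Section \ref{secpf}. We solve Problem 2 only for equivariant potentials, and we do not know whether Theorem \ref{thH}(iii) holds without this symmetry.

\smallskip
The proof of Theorem \ref{thL} rests on the fact that the solutions of \eqref{defm} also satisfy a $\db$-equation in $k$. We use them as the kernel of a Laplace transform, which carries solutions of a system in $k$ to solutions of a system in $z$ and exchanges $0$ with $\infty$. The result is a functional equation valid for \emph{every} Schwartz potential (Proposition \ref{propfe}), whose linearisation is Tate's local functional equation over $\C$ \cite{T}. This is done in Section \ref{secfe}. For ordinary differential equations, the Laplace transform is used in a similar way in \cite{BJL} and \cite{Ha}. The link between radial conductivities and scattering in the variable $\log r$ goes back to Sylvester \cite{Sy}, and $\cN q$ is akin to the radial Born approximation of \cite{BCMM}.

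Section \ref{secds} deals with equation \eqref{ds}. By its pseudoconformal invariance \cite{O}, $|q|$ and a dilate of $|\cS q|$ are the moduli of one solution at two times. Theorem \ref{thH}(i) then follows from a non-elliptic counterpart of the sharp uniqueness theorem of Escauriaza, Kenig, Ponce and Vega \cite{EKPV} (see also \cite{J} for non-elliptic equations). We prove the version that we need through a Monge--Amp\`ere inequality; a related Liouville theorem appears in \cite{LS}. The functions $Q_\mu$ come from a radial similarity reduction of \eqref{ds}; for the symmetry group of this equation see \cite{CW}. The three theorems are proved in Section \ref{secpf}.

\section{Preliminaries}
This section collects the known results that we use, together with two simple consequences. For a function $g$ on $\C$ we consider the Dirac system
\begin{equation}\label{dirac}
\db u_1=g\,u_2,\qquad \partial u_2=\bar g\,u_1 .
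\end{equation}
It is equivalent to the two equations $\db v_\pm=\pm g\,\overline{v_\pm}$ for $v_\pm=u_1\pm\bar u_2$, so the theory of generalised analytic functions applies to it.

\begin{lem}[{\cite[Chapter III]{V}, \cite[Lemma 2.6]{BBR}}]\label{lemV}
Let $g\in L^1(\C)\cap L^\infty(\C)$.
\begin{enumerate}
\item[(a)] For every $c\in\C^2$, system \eqref{dirac} has exactly one continuous solution $u$ on $\C$ that tends to $c$ at infinity.
\item[(b)] The continuous solution of $\db v=g\bar v$ that tends to $1$ has the form $v=e^h$, with $|h(z)|\le\frac1\pi\int|g(\zeta)|\,|z-\zeta|^{-1}dA(\zeta)$.
\item[(c)] If $h\in L^4$ and $\db h=g\bar h+f$, then $\|h\|_{L^4}\le C\|f\|_{L^{4/3}}$, where $C$ depends only on $\|g\|_{L^{4/3}}+\|g\|_{L^4}$.
\end{enumerate}
\end{lem}

We write $T[g]$ for the $2\times2$ matrix defined by $u(0)=T[g]\,c$ in part (a).

Put $m_1=\frac12(m_++m_-)$ and $m_2=\frac12(m_+-m_-)$. Then
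\begin{equation}\label{m12}
\db m_1=e_{-k}q\,\bar m_2,\qquad \db m_2=e_{-k}q\,\bar m_1,\qquad \lim_{z\to\infty}z\,m_2(z,k)=\overline{i\,\cS q(k)} .
\end{equation}

\begin{prop}[{\cite{BC}, \cite{Su}; see \cite[Section 1.1]{NRT}}]\label{propBC}
Let $q\in\Sch$ and $s=\cS q$. Then $s\in\Sch$ and $\cS s=q$. The functions $m_1,m_2$ are smooth on $\C^2$, and for each $z$ the functions $v_\pm=m_1\pm e_{-k}\bar m_2$ satisfy
\[
\frac{\partial v_\pm}{\partial\bar k}=\pm e_{-k}\,s\,\overline{v_\pm},\qquad v_\pm\to1\ \text{ as }|k|\to\infty .
\]
\end{prop}

Apply Lemma \ref{lemV}(b) in $z$ to $m_\pm$, and in $k$ to $v_\pm$. We find that $m_1,m_2$ are bounded on $\C^2$ and that
\begin{equation}\label{limm}
(m_1,m_2)(z,k)\to(1,0)\qquad\text{as }|z|+|k|\to\infty .
\end{equation}
We define the vector functions
\[
\psi=(e^{ikz}m_1,\ e^{-i\bar k\bar z}\bar m_2),\qquad \psi^\#=(\bar\psi_2,\bar\psi_1)=(e^{ikz}m_2,\ e^{-i\bar k\bar z}\bar m_1).
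\]
By \eqref{m12}, both solve \eqref{dirac} in $z$ with $g=q$. Proposition \ref{propBC} gives
\begin{equation}\label{dbark}
\frac{\partial\psi}{\partial\bar k}=s\,\psi^\#,\qquad \frac{\partial\psi^\#}{\partial k}=\bar s\,\psi .
\end{equation}

\begin{lem}\label{lemsym}
Let $q\in\Sch$, $|\eta|=1$ and $\lambda\in\C\setminus\{0\}$. Then
\[
\cS(\eta q)=\bar\eta\,\cS q,\qquad \cS\big(\bar\lambda q(\lambda\,\cdot)\big)(k)=\bar\lambda^{-1}\cS q(k/\lambda),\qquad \cS\bar q(-k)=-\overline{\cS q(k)} .
\]
If $q$ has degree $n$, so does $\cS q$.
\end{lem}
\begin{proof}
The solutions of \eqref{m12} for $\eta q$ are $(m_1,\eta m_2)$, and those for $\bar\lambda q(\lambda\,\cdot)$ are $m_j(\lambda z,k/\lambda)$. This gives the first two formulas. For $|\lambda|=1$ they imply $\cS(q(\lambda\,\cdot))(k)=\cS q(\bar\lambda k)$, and the statement on the degree follows.

Let $\tilde m_j$ be the solutions for the potential $\bar q$ at the point $-k$. By \eqref{m12}, the functions $\db(m_2\tilde m_1)$ and $\db(m_1\tilde m_2)$ are complex conjugates of each other. By Stokes' theorem their integrals are $\pi\,\overline{i\cS q(k)}$ and $\pi\,\overline{i\cS\bar q(-k)}$. This is the third formula.
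\end{proof}

\begin{lem}\label{lemreg}
If $q\in L^2(\C)$ satisfies \eqref{gauss} almost everywhere, then $q\in\Sch$.
\end{lem}
\begin{proof}
The real-linear operators $K_kv=\pm\db^{-1}(e_{-k}q\bar v)$ are compact on the space of bounded continuous functions. They depend smoothly on $k$, and each $k$-derivative is bounded in norm on $\C$. Suppose that $v-K_kv=f$. Then $h=K_kv$ lies in $L^4$ and solves $\db h=\pm e_{-k}q(\bar h+\bar f)$. By Lemma \ref{lemV}(c) we have $\|h\|_{L^4}\le C\|f\|_{L^\infty}$, and hence
\[
\|h\|_{L^\infty}\le C\|q\,(h+f)\|_{L^1\cap L^4}\le C\|f\|_{L^\infty},
\]
uniformly in $k$. So $I-K_k$ is invertible, with a uniformly bounded inverse. It follows that all $k$-derivatives of $m_\pm=(I-K_k)^{-1}1$ are bounded, and by \eqref{defS} so are all derivatives of $\cS q$. Interpolation with \eqref{gauss} gives $\cS q\in\Sch$, and then $q=\cS\cS q\in\Sch$.
\end{proof}

For $p\in L^1(\R)$, the matrix of system \eqref{zs} that sends $U(-\infty)$ to $U(+\infty)$ has the form
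\begin{equation}\label{defM}
M(\xi)=\begin{pmatrix}\overline{A(\xi)}&B(\xi)\\ \overline{B(\xi)}&A(\xi)\end{pmatrix},\qquad |A|^2-|B|^2=1 .
\end{equation}

\begin{prop}[see \cite{FT}, \cite{D}]\label{prop1D}
Let $p\in L^1(\R)\cap L^2(\R)$. Then $A$ extends to a bounded holomorphic function on $\{\Imm\xi<0\}$ with $|A|\ge1$, and
\begin{equation}\label{planch}
\int_\R\log\big(1+|B(\xi)|^2\big)\,d\xi=\pi\|p\|_{L^2(\R)}^2 .
\end{equation}
The map $p\mapsto B$ is injective on the Schwartz class of $\R$.
\end{prop}

\begin{prop}[{\cite{BC}, \cite{Su}, \cite{GS}, \cite[Theorem 1.6]{NRT}}]\label{propDS}
For $q\in\Sch$, equation \eqref{ds} has a solution $u\in C^\infty(\R;\Sch)$ with $u(0)=q$. It is the only Schwartz solution with these data on any interval containing $0$. As $t\to+\infty$, we have $\|u(t)-e^{it\Box}\cF\cS q\|_{L^2}\to0$.
\end{prop}

The convolution kernel of $e^{it\Box}$ is $(4\pi t)^{-1}e^{i(x_1^2-x_2^2)/4t}$, and $\cF^2$ is the identity. The last statement can therefore be written as
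\begin{equation}\label{asym}
\Big\|u(t,z)-\frac1{4t}\,e^{i(x_1^2-x_2^2)/4t}\ \overline{i\,\cS q\big(z/4t\big)}\Big\|_{L^2}\to0 .
\end{equation}

\begin{rem}
The constant in $V[u]$ depends on the normalisation of the potential. The equation is often printed in the form satisfied by $2u$, as in \cite{P}. For \eqref{defm} the constant is fixed by the Lax pair. Indeed, if $\psi$ solves \eqref{dirac} with $g=q$, the variation
\[
\delta\psi=\big((\partial^2+a)\psi_1,\ \bar q\,\partial\psi_1-\psi_1\partial\bar q\big),\quad \delta q=(\partial^2+a)q,\quad \delta\bar q=-(\partial^2+a)\bar q
\]
preserves the system when $\db a=-2\partial|q|^2$. We have $\Box=2(\partial^2+\db^2)$ and $V[q]=2(a+\bar a)$.
\end{rem}

Finally we recall the lens transform. Let $L(t)>0$ and $\tau'(t)=L(t)^{-2}$, and put
\begin{equation}\label{lens}
u(t,z)=L^{-1}\exp\Big(\frac{iL'}{4L}(x_1^2-x_2^2)\Big)\,v\big(\tau(t),z/L\big).
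\end{equation}
Since $\Box\Delta^{-1}$ commutes with dilations, substitution shows that $u$ solves \eqref{ds} if and only if
\begin{equation}\label{lenseq}
i\partial_\tau v+\Box v+V[v]\,v=\tfrac14L^3L''\,(x_1^2-x_2^2)\,v .
\end{equation}

\section{From $\cS$ to $\cF$}\label{secfe}
For $w\in\C$ with $2\Ree w\in\Z$, the function
\[
\omega_w(z)=z^w/\,\overline{z^w}=(z/|z|)^{2\Ree w}\,|z|^{2i\Imm w}
\]
is single-valued and unimodular on $\C\setminus\{0\}$. The main result of this section is the following identity, which needs no symmetry of the potential.

\begin{prop}\label{propfe}
Let $q\in\Sch$ and $s=\cS q$, and let $2\Ree w$ be a positive integer. Put $\gamma=e^{i\pi w/2}\,\Gamma(w)$ and $G=\diag(\gamma,\bar\gamma)$. Then
\begin{equation}\label{fe}
T[\omega_w\,q]\;G\;T[\omega_{1-w}\,\bar s]=G .
\end{equation}
\end{prop}
\begin{proof}
Fix $c\in\C^2$. Let $u(k)$ be the solution of \eqref{dirac} in the variable $k$, with $g=\omega_{1-w}\bar s$, that tends to $c$ at infinity. It is bounded and continuous, and smooth for $k\neq0$. On the Riemann surface of $\log k$ we define
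\[
\chi_1=k^{w-1}u_1,\qquad \chi_2=\overline{k^{w-1}}\,u_2 .
\]
Then $\partial\chi_1/\partial\bar k=\bar s\chi_2$ and $\partial\chi_2/\partial k=s\chi_1$. Together with \eqref{dbark} this gives
\[
\frac{\partial}{\partial\bar k}(\chi_1\psi)=\bar s\chi_2\psi+s\chi_1\psi^\#=\frac\partial{\partial k}(\chi_2\psi^\#).
\]
So for each $z$ the $\C^2$-valued form
\[
\Omega_z=\chi_1(k)\,\psi(z,k)\,dk+\chi_2(k)\,\psi^\#(z,k)\,d\bar k
\]
is closed. For $z$ on the Riemann surface of $\log z$, let $\ell_z$ be the ray $k=iy/z$, $0<y<\infty$, with $\log k=\log y+i\pi/2-\log z$. We put
\[
\Phi(z)=\int_{\ell_z}\Omega_z .
\]
On $\ell_z$ we have $e^{ikz}=e^{-i\bar k\bar z}=e^{-y}$. The integral converges because $\Ree w>0$ and $u,m_1,m_2$ are bounded.

Fix $z_0$ and let $z$ be close to $z_0$. In the sector between $\ell_z$ and $\ell_{z_0}$, the coefficients of $\Omega_z$ are bounded by $C|k|^{\Ree w-1}e^{-|z_0||k|/2}$. The integrals over small and large arcs in this sector tend to zero, so Stokes' theorem gives $\Phi(z)=\int_{\ell_{z_0}}\Omega_z$. Near $z_0$, therefore, $\Phi$ is a superposition of the solutions $\psi(\cdot,k)$ and $\psi^\#(\cdot,k)$, with coefficients independent of $z$. Hence $\Phi$ solves \eqref{dirac} with $g=q$, and
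\[
U=\big(z^w\Phi_1,\ \overline{z^w}\,\Phi_2\big)
\]
solves \eqref{dirac} with $g=\omega_wq$. Writing $h(y)=e^{i\pi w/2}y^{w-1}e^{-y}$, we have
\begin{align*}
U_1(z)&=\int_0^\infty\Big(h\,u_1m_1+\omega_w(z)\,\bar h\,u_2m_2\Big)dy,\\
U_2(z)&=\int_0^\infty\Big(\bar h\,u_2\bar m_1+\overline{\omega_w(z)}\,h\,u_1\bar m_2\Big)dy,
\end{align*}
where $u_j=u_j(iy/z)$ and $m_j=m_j(z,iy/z)$. In particular $U$ is single-valued and continuous on $\C\setminus\{0\}$.

For fixed $y$, the sum $|z|+|y/z|$ tends to infinity both as $z\to\infty$ and as $z\to0$. Also $\int_0^\infty h\,dy=\gamma$. By \eqref{limm} and dominated convergence,
\[
\lim_{z\to\infty}U(z)=G\,u(0)=G\,T[\omega_{1-w}\bar s]\,c,\qquad \lim_{z\to0}U(z)=G\,c .
\]
Since $U$ is bounded near $0$, it solves \eqref{dirac} on all of $\C$ in the sense of distributions. By the definition of $T[\omega_wq]$, this matrix sends the first limit to the second. As $c$ was arbitrary, \eqref{fe} follows.
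\end{proof}

For equivariant potentials, \eqref{fe} becomes a relation between one-dimensional scattering data. We put
\[
\rho_n(\xi)=-i^{|n|+1}\,\frac{\Gamma\big(\frac{|n|+1}2+i\xi\big)}{\Gamma\big(\frac{|n|+1}2-i\xi\big)} .
\]

\begin{lem}\label{lemB}
If $g\in L^2(\C)$ has degree $n$, then $\cM\cF g=\rho_n\,\overline{\cM g}$. If $q\in\Sch$ has degree $n\le0$, then $B_{\cS q}=\rho_n\,\overline{B_q}$.
\end{lem}
\begin{proof}
Let $w=\frac{|n|+1}2+i\xi$ and $z=re^{i\varphi}$. For $g_t=e^{in\varphi}r^{|n|}e^{-tr^2}$, $t>0$, one computes
\[
\cF g_t=-i^{|n|+1}t^{-|n|-1}g_{1/t},\qquad \cM g_t=t^{-w}\,\Gamma(w).
\]
So the first identity holds for $g_t$. Both of its sides are antilinear and continuous in $g\in L^2$, and the $g_t$ span a dense subspace of the functions of degree $n$. This proves it in general.

Now let $n\le0$, so that $2\Ree w=1-n$. By Lemma \ref{lemsym}, $s=\cS q$ has degree $n$. Hence
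\[
(\omega_wq)(re^{i\varphi})=e^{i\varphi}\,q(r)r^{2i\xi},\qquad (\omega_{1-w}\bar s)(re^{i\varphi})=e^{i\varphi}\,\overline{s(r)r^{2i\xi}} .
\]
On radial functions, $\db=\frac12e^{i\varphi}\partial_r$ and $\partial=\frac12e^{-i\varphi}\partial_r$. In the variable $x=\log r$, the radial solutions of \eqref{dirac} with $g=\omega_wq$ are thus the solutions of \eqref{zs}. For $g=\omega_{1-w}\bar s$ we get the complex conjugate of system \eqref{zs} for $s$. Let $M_q$ and $M_s$ be the corresponding matrices \eqref{defM}. By the uniqueness in Lemma \ref{lemV}(a),
\[
T[\omega_wq]=M_q^{-1},\qquad T[\omega_{1-w}\bar s]=\big(\overline{M_s}\big)^{-1}.
\]
Then \eqref{fe} reads $(\overline{M_s})^{-1}=G^{-1}M_qG$. The lower left entry of this identity is $-B_s=(\gamma/\bar\gamma)\overline{B_q}$, and $\gamma/\bar\gamma=-\rho_n(\xi)$.
\end{proof}

We next show that $\cN$ preserves decay and supports. Iterating \eqref{zs} gives
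\begin{multline}\label{series}
B(\xi)=\sum_{l\ge0}\ \int_{y_1<\dots<y_{2l+1}}p(y_1)\overline{p(y_2)}\cdots p(y_{2l+1})\\
\times e^{2i\xi(y_1-y_2+\dots+y_{2l+1})}\,dy_1\cdots dy_{2l+1} .
\end{multline}

\begin{lem}\label{lemP}
Let $p\in L^1(\R)\cap L^\infty(\R)$. Then $B(\xi)=\int_\R P(x)e^{2i\xi x}dx$ for a function $P\in L^1(\R)$ which satisfies, almost everywhere,
\begin{equation}\label{estP}
|P(x)|\le\cosh\big(\|p\|_{L^1}\big)\,\min\Big\{\sup_{y\le x}|p(y)|,\ \sup_{y\ge x}|p(y)|\Big\}.
\end{equation}
Moreover, $p$ vanishes on a half-line $(x_0,\infty)$ if and only if $P$ does.
\end{lem}
\begin{proof}
In the $l$-th term of \eqref{series}, the quantity $x=y_1-y_2+\dots+y_{2l+1}$ satisfies $y_1\le x\le y_{2l+1}$. We take $x$ as an integration variable in place of $y_{2l+1}$. The term becomes $\int P_l(x)e^{2i\xi x}dx$, where $P_0=p$, $\|P_l\|_{L^1}\le\|p\|_{L^1}^{2l+1}/(2l+1)!$, and for $l\geq 1$
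\begin{equation}\label{Pl}
|P_l(x)|\le\int_{y_1<\dots<y_{2l}}|p(y_1)\cdots p(y_{2l})|\ \Big|p\Big(x+\sum_{j=1}^l(y_{2j}-y_{2j-1})\Big)\Big|\,dy .
\end{equation}
The right side is at most $\sup_{y\ge x}|p(y)|\,\|p\|_{L^1}^{2l}/(2l)!$. Taking $x$ in place of $y_1$ gives the same bound with $\sup_{y\le x}$. So $P=\sum P_l$ satisfies \eqref{estP}, and it vanishes on $(x_0,\infty)$ if $p$ does.

Conversely, suppose that $P$ vanishes on $(x_0,\infty)$. A translation of $p$ translates $P$, so we may assume $x_0=0$. Let $p_\pm$ be the restrictions of $p$ to $\pm x>0$, and let $M_\pm,A_\pm,B_\pm,P_\pm$ be the corresponding objects. The upper right entry of $M_-=M_+^{-1}M$ is $B_-=A_+B-B_+A$, that is,
\[
B_+=(A_+B-B_-)/A .
\]
The functions $P,P_-\in L^2(\R)$ vanish for $x>0$, so $B$ and $B_-$ belong to the Hardy space $H^2$ of the lower half-plane. By Proposition \ref{prop1D}, so does $B_+$. Hence $P_+$ vanishes for $x>0$. By \eqref{estP} it also vanishes for $x<0$. Thus $B_+=0$, and \eqref{planch} gives $p_+=0$.
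\end{proof}

If $q\in\Sch$ has degree $n$, then $p(x)=2e^xq(e^x)$ is a Schwartz function on $\R$, and
\begin{equation}\label{NP}
\cN q(re^{i\varphi})=e^{in\varphi}\,\frac{P(\log r)}{2r},\qquad \pi\|p\|_{L^2(\R)}^2=2\|q\|_{L^2(\C)}^2 .
\end{equation}
By \eqref{estP}, $\cN q$ is bounded and rapidly decreasing.

\section{Estimates on solutions of the Davey--Stewartson equation}\label{secds}
We first show that a nonzero solution cannot decay too fast at two times. We then construct the profile that has the critical decay.

\begin{prop}\label{propdyn}
Let $u\in C^\infty([0,1];\Sch)$ solve \eqref{ds}, and suppose that $|u(j,z)|\le Ce^{-\alpha_j|z|^2}$ for $j=0,1$, where $\alpha_j>0$ and $16\alpha_0\alpha_1>1$. Then $u=0$.
\end{prop}
\begin{proof}
Suppose that $u\neq0$. The function $V=V[u]$ is real. It is bounded on $[0,1]\times\C$ together with its spatial derivatives, because $|u|^2$ stays bounded in $\Sch$. From now on we use only the linear equation $i\partial_tu+\Box u+Vu=0$, so we may normalise $\|u(t)\|_{L^2}=1$. We write $x=x_1$ and $K=\sup|V_x|$.

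For a polynomial $\Theta(x)$ and $H(t)=\int\Theta|u|^2dA$ we have the virial identities
\begin{equation}\label{virial}
\begin{split}
H'&=2\Imm\int\Theta'\,\bar uu_x\,dA,\\
H''&=\int\big(4\Theta''|u_x|^2-\Theta''''|u|^2+2\Theta'V_x|u|^2\big)dA .
\end{split}
\end{equation}
The operator $\partial_2^2$ does not contribute, since it commutes with $\Theta$ and $\partial_x$.

\smallskip\noindent\emph{Step 1: exponential moments.} Take $\Theta=x^N$ with $N\ge4$ even, and put $\varrho=H^{1/N}$. By the Cauchy--Schwarz inequality, $4\int\Theta''|u_x|^2\ge\frac{N-1}N\,H'^2/H$. By H\"older's inequality, $\int|x|^j|u|^2\le\varrho^j$ for $0\le j\le N$. Therefore
\[
\varrho''=\frac{\varrho^{1-N}}N\Big(H''-\frac{N-1}N\,\frac{H'^2}H\Big)\ge-N^3\varrho^{-3}-2K .
\]
In particular $\varrho''\ge-N^{3/4}-2K$ wherever $\varrho>N^{3/4}$. Since $\varrho(0),\varrho(1)\le C\sqrt N$, we get $\varrho\le CN^{3/4}$ on $[0,1]$, with $C$ independent of $N$. Summing the Taylor series of $\cosh$, we find that $\|e^{\lambda x}u(t)\|_{L^2}$ is bounded on $[0,1]$ for each $\lambda\in\R$.

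The same holds for every spatial derivative $\partial^Ju$. Indeed, integration by parts with a cutoff gives
\[
\int e^{\lambda x}|\partial^Ju|^2dA\le C\|e^{\lambda x}u\|_{L^2}\|u\|_{H^{2|J|}} .
\]
Hence \eqref{virial} is also valid for $\Theta=e^{2\lambda x}$, and the function
\[
\Lambda(t,\lambda)=\log\int e^{2\lambda x}|u(t)|^2dA
\]
is of class $C^2$.

\smallskip\noindent\emph{Step 2: a Monge--Amp\`ere inequality.} Let $\lambda>0$, $f=e^{\lambda x-\Lambda/2}u$ and $D=-i\partial_x$. Then $\|f\|_{L^2}=1$. We put
\[
F_1=4\lambda\big(D-\langle Df,f\rangle\big)f,\qquad F_2=2\big(x-\langle xf,f\rangle\big)f .
\]
From \eqref{virial} we obtain $\Lambda_t=4\lambda\langle Df,f\rangle$ and
\[
\Lambda_{tt}=\|F_1\|^2+4\lambda\langle V_xf,f\rangle,\quad
\Lambda_{t\lambda}-\frac{\Lambda_t}\lambda=\Ree\langle F_1,F_2\rangle,\quad
\Lambda_{\lambda\lambda}=\|F_2\|^2 .
\]
The relation $[x,D]=i$ gives $|\Imm\langle F_1,F_2\rangle|=4\lambda$. Hence
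\[
\|F_1\|^2\|F_2\|^2-\big(\Ree\langle F_1,F_2\rangle\big)^2\ge16\lambda^2 .
\]
Adding $2K\lambda t^2$ to $\Lambda$ makes the first of the three expressions above at least $\|F_1\|^2$, and leaves the other two unchanged. We write $\lambda=e^y$ and $\Lambda+2K\lambda t^2=\lambda^2h(t,y)$. The inequalities then become
\begin{equation}\label{MA}
X:=\begin{pmatrix}h_{tt}&h_t+h_{ty}\\ h_t+h_{ty}&2h+3h_y+h_{yy}\end{pmatrix}\ge0,\qquad \det X\ge16 .
\end{equation}

\smallskip\noindent\emph{Step 3: comparison.} By hypothesis $\Lambda(j,\lambda)\le\lambda^2/(2\alpha_j)+C$ for $j=0,1$. Choose $\theta_j>1/(2\alpha_j)$ with $\theta_0\theta_1<4$. Since $h$ is convex in $t$, there is $\varepsilon>0$ such that
\begin{equation}\label{hup}
h(t,y)\le(1-t)\theta_0+t\theta_1-\varepsilon\qquad\text{for all $t\in[0,1]$ and all large }y .
\end{equation}
By Jensen's inequality $\Lambda\ge-C\lambda$, so $h\ge-Ce^{-y}$. For $b\ge0$ we put
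\begin{gather*}
\theta^b(t)=(1-t)\theta_0+t\theta_1-b\,t(1-t),\\
E(b)=\limsup_{y\to\infty}\ \max_{0\le t\le1}\big(h(t,y)-\theta^b(t)\big).
\end{gather*}
The function $E$ is finite and Lipschitz. It is negative at $b=0$ and positive for large $b$. Fix $b$ with $E(b)=0$, and write $\theta=\theta^b$. A computation gives
\begin{equation}\label{barrier}
2\theta\theta''-\theta'^2=4\theta_0\theta_1-(\theta_0+\theta_1-b)^2\le4\theta_0\theta_1<16 .
\end{equation}

Choose $y_l\to\infty$ with $\max_t(h(t,y_l)-\theta(t))\to0$. Let $(t_l,y_l')$ be a maximum point of $h-\theta-(y-y_l)^4$ on $[0,1]\times[y_l-1,y_l+1]$. Since $E(b)=0$, we have $y_l'-y_l\to0$ and $h(t_l,y_l')-\theta(t_l)\to0$. For large $l$, \eqref{hup} then shows that $t_l\notin\{0,1\}$, so the maximum is interior. At this point $h_t=\theta'$ and $h_y=o(1)$, and the Hessian of $h$ is at most $\diag(\theta'',o(1))$. Consequently
\[
0\le X\le\begin{pmatrix}\theta''&\theta'\\ \theta'&2\theta+o(1)\end{pmatrix}.
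\]
The determinant is monotone on nonnegative matrices, so \eqref{MA} gives $16\le2\theta\theta''-\theta'^2+o(1)$. This contradicts \eqref{barrier}.
\end{proof}

We now look for a radial solution $Q(z)=\phi(|z|^2)$, with $\phi$ real, of
\begin{equation}\label{stat}
\Box Q+V[Q]\,Q=4(x_1^2-x_2^2)\,Q .
\end{equation}
Let $y=|z|^2$ and
\begin{equation}\label{defW}
J(y)=\int_0^y\phi^2,\qquad W(y)=\frac{2(J-y\phi^2)}{y^2}=-4\int_0^1\tau\,(\phi\phi')(\tau y)\,d\tau .
\end{equation}
We have $\db^{-1}Q^2=J/z$, and so $\partial\db^{-1}Q^2=-\frac12\bar z^2W$. It follows that
\[
V[Q]=-8\Ree\partial\db^{-1}Q^2=4(x_1^2-x_2^2)\,W,\qquad \Box Q=4(x_1^2-x_2^2)\,\phi'' .
\]
All terms of \eqref{stat} thus carry the same angular factor, and the equation reduces to
\begin{equation}\label{ode}
\phi''=(1-W)\,\phi .
\end{equation}

\begin{lem}\label{lemode}
For every $\mu>0$, equation \eqref{ode} has a positive decreasing solution $\phi\in C^\infty[0,\infty)$ with $J(\infty)=\mu$. All derivatives of $\phi$ decay exponentially, and $e^y\phi(y)$ has a finite positive limit as $y\to\infty$.
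\end{lem}
\begin{proof}
By the second formula for $W$, equation \eqref{ode} is of Volterra type and locally Lipschitz in the $C^1$ norm. Picard iteration gives a unique solution for given $\phi(0)$ and $\phi'(0)$. It is smooth, it depends continuously on these data, and it exists as long as $\phi$ and $\phi'$ stay bounded. We note the identities
\[
(J/y)'=-W/2,\qquad yW=2(J/y-\phi^2),\qquad yW'=-2W-4\phi\phi' .
\]
The first two show, by differentiation, that
\[
I=y(\phi'^2-\phi^2)-\phi\phi'-\phi^4+2\phi^2J/y+2J
\]
is constant. For $0<\kappa<\kappa_0=(2\mu)^{1/4}$ we take
\[
\phi(0)=\kappa,\qquad\phi'(0)=\kappa^3-2\mu/\kappa<0 .
\]
Then $I=\phi(0)^4-\phi(0)\phi'(0)=2\mu$.

Let $[0,y_*)$ be the largest interval on which $\phi>0>\phi'$. On it we have $0\le W\le2\kappa^2/y$. So if $y_*<\infty$, the solution continues past $y_*$, and exactly one of $\phi$ and $\phi'$ vanishes at $y_*$. They cannot both vanish, because $\phi$ is a nonzero solution of a linear second-order equation. Let $Z_0$ and $Z_1$ be the sets of those $\kappa$ for which $y_*<\infty$ and, respectively, $\phi(y_*)=0$ or $\phi'(y_*)=0$.

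The set $Z_0$ is open, since $\phi'(y_*)<0$ there. If $\kappa\in Z_1$, then $\phi''(y_*)\ge0$. Equality would give $W(y_*)=1$ and $\phi'''(y_*)=2\phi(y_*)/y_*>0$, so that $\phi'>0$ just before $y_*$, which is false. Hence $\phi''(y_*)>0$, and $Z_1$ is open as well.

For small $\kappa$ we have $\phi'(0)<-2\kappa$, while $\phi''\le\kappa$ on $[0,y_*)$. Then $\phi$ reaches zero before $y=1$, with $\phi'<0$, so $\kappa\in Z_0$. The solution with $\kappa=\kappa_0$ has $\phi'(0)=0$ and $\phi''(0)=\kappa_0>0$. By continuity, $\kappa\in Z_1$ for $\kappa$ close to $\kappa_0$. Two disjoint nonempty open sets cannot cover $(0,\kappa_0)$. So for some $\kappa$ we have $y_*=\infty$.

For this solution $W\to0$, so $\phi''\ge\phi/4$ for large $y$. Since $\phi$ is positive and decreasing, comparison gives $\phi=O(e^{-y/2})$. Then $W=O(y^{-2})$ is integrable, and the linear equation \eqref{ode} has two solutions asymptotic to $e^{\pm y}$. Our $\phi$ is a positive multiple of the decaying one. The decay of the derivatives follows by differentiating \eqref{ode}. Finally, letting $y\to\infty$ in $I=2\mu$ gives $J(\infty)=\mu$.
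\end{proof}

\section{Proof of Theorems \ref{thQ}, \ref{thH} and \ref{thL}}\label{secpf}
\begin{proof}[Proof of Theorem \ref{thL}]
The injectivity of $\cN$ follows from Proposition \ref{prop1D}. If $q$ has degree $n\le0$, Lemma \ref{lemB} gives
\[
\cM\cN\cS q=B_{\cS q}=\rho_n\overline{B_q}=\rho_n\,\overline{\cM\cN q}=\cM\cF\cN q,
\]
which is \eqref{conj}. If $n>0$, then $\bar q$ has degree $-n$, and $\cS q(k)=-\overline{\cS\bar q(-k)}$ by Lemma \ref{lemsym}. The same relation holds for $\cF$. By \eqref{series} and \eqref{NP}, the map $\cN$ commutes with complex conjugation and with multiplication by unimodular constants, and hence also with the reflection $k\mapsto-k$. So \eqref{conj} for $\bar q$ implies \eqref{conj} for $q$.

Now let $s\in\Sch$ be equivariant. The only potential with transform $s$ is $q=\cS s$, which is an equivariant Schwartz function. By Lemma \ref{lemP} and \eqref{NP}, $q$ is supported in $\{|z|\le R\}$ if and only if $\cN q$ is. Since $\cF\cN q=\cN s$ and $e_k(z)=e^{2i(k_1x_1-k_2x_2)}$, the classical Paley--Wiener theorem completes the proof.
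\end{proof}

\begin{rem}
Let $\sigma$ run over the smooth positive radial functions that equal $1$ for $|z|\ge1$. Then $q=-\frac12\partial\log\sigma$ runs over the smooth functions of degree $-1$ that are supported in the closed unit disc and real on the positive axis; the inverse map is $\log\sigma(r)=4\int_r^\infty q$. By \eqref{series} and injectivity, $p$ is real if and only if $P$ is. Since $\rho_{-1}(-\xi)=\overline{\rho_{-1}(\xi)}$, the map $\cF$ preserves reality on the positive axis in degree $-1$. Hence the scattering transforms of these conductivities are exactly the $s\in\Sch$ of degree $-1$ that are real on the positive axis and satisfy the condition of Theorem \ref{thL} with $R=1$.
\end{rem}

The other two proofs share the following step.

\begin{lem}\label{lemext}
Let $q\in\Sch$ be equivariant, with $\|q\|_{L^2}^2=\pi\mu>0$, and suppose that \eqref{gauss} holds with $\alpha=\beta=1$. Then $q$ is radial and $\cN q=c\,e^{-|z|^2}$, where
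\begin{equation}\label{cmu}
\pi|c|^2=\cos\Big(\pi\sqrt{\tfrac14-2\mu}\Big).
\end{equation}
\end{lem}
\begin{proof}
We have $|p(\log r)|\le Cre^{-r^2}$, and the function $re^{-r^2}$ first increases and then decreases. So \eqref{estP} and \eqref{NP} give $|\cN q(z)|\le C'e^{-|z|^2}$. In the same way $|\cN\cS q(k)|\le C'e^{-|k|^2}$. By \eqref{conj} and the linear theorem of Hardy, $\cN q=c\,e^{-|z|^2}$. Here $c\ne0$, because $\cN$ is injective, and so the degree of $q$ is $0$.

It follows that $B_q(\xi)=c\,\Gamma(\frac12+i\xi)$, and $|B_q(\xi)|^2=\pi|c|^2/\cosh\pi\xi$. Write $\pi|c|^2=\cos\pi\nu$ with $\nu\in[0,\frac12)\cup i\R$. By \eqref{planch} and \eqref{NP},
\[
2\pi\mu=\int_\R\log\Big(1+\frac{\cos\pi\nu}{\cosh\pi\xi}\Big)d\xi=\pi\Big(\frac14-\nu^2\Big).
\]
To check the last equality, note that both of its sides vanish at $\nu=\frac12$. They have the same $\nu$-derivative, because $\int_\R(\cosh\pi\xi+\cos\pi\nu)^{-1}d\xi=2\nu/\sin\pi\nu$. This proves \eqref{cmu}.
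\end{proof}

\begin{proof}[Proof of Theorem \ref{thQ}]
Let $\phi$ be given by Lemma \ref{lemode}, and put $Q_\mu(z)=\phi(|z|^2)$. Then $Q_\mu\in\Sch$, $\|Q_\mu\|_{L^2}^2=\pi\mu$, and $Q_\mu$ solves \eqref{stat}. For $L=\sqrt{1+16t^2}$ we have $L^3L''=16$. So $v=Q_\mu$ solves \eqref{lenseq}, and its lens transform \eqref{lens} solves \eqref{ds}. This lens transform is the function \eqref{exact}, whose initial value is $Q_\mu$.

As $t\to\infty$, we have $L/4t\to1$ and $4t/(1+16t^2)=1/(4t)+O(t^{-3})$. Therefore
\[
\Big\|u(t,z)-\frac1{4t}\,e^{i(x_1^2-x_2^2)/4t}\,Q_\mu(z/4t)\Big\|_{L^2}\to0 .
\]
Comparison with \eqref{asym} gives $\overline{i\cS Q_\mu}=Q_\mu$, that is, $\cS Q_\mu=-iQ_\mu$.

It remains to identify $c_0=\lim e^y\phi(y)>0$. The potential $Q_\mu$ satisfies \eqref{gauss} with $\alpha=\beta=1$. By Lemma \ref{lemext}, $\cN Q_\mu=c\,e^{-|z|^2}$ with $c$ as in \eqref{cmu}. Since $p(\log r)\sim2c_0re^{-r^2}$, the ratio $p(x+\delta)/p(x)$ is bounded uniformly for large $x$ and $\delta>0$, and it tends to $0$ as $x\to\infty$ for each $\delta>0$. By \eqref{Pl} and dominated convergence, $P(x)/p(x)\to1$. Hence $c_0=c$.
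\end{proof}

\begin{proof}[Proof of Theorem \ref{thH}]
By Lemma \ref{lemreg}, every $q\in L^2(\C)$ satisfying \eqref{gauss} belongs to $\Sch$.

(i) Let $v$ be the solution of \eqref{ds} with $v(0)=q$. Define $u$ on $0\le t<1$ by \eqref{lens}, with $L=1-t$ and $\tau=t/(1-t)$. Since $L''=0$, $u$ is a Schwartz solution of \eqref{ds}. By Proposition \ref{propDS} it extends to a solution in $C^\infty([0,1];\Sch)$. We have $|u(0)|=|q|$. By \eqref{asym},
\[
|u(t,z)|=(1+\tau)\,\big|v\big(\tau,(1+\tau)z\big)\big|\ \longrightarrow\ \tfrac14\,|\cS q(z/4)|\qquad\text{in $L^2$ as }t\to1 .
\]
So $|u(1,z)|=\frac14|\cS q(z/4)|$, and Proposition \ref{propdyn} applies with $\alpha_0=\alpha$ and $\alpha_1=\beta/16$. We conclude that $q=0$.

(ii) By Theorem \ref{thQ} and Lemma \ref{lemsym}, the given potential satisfies $|\cS q(k)|=\alpha^{-1/2}Q_\mu(k/\sqrt\alpha)$. Hence \eqref{gauss} holds for every $\beta\le1/\alpha$.

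(iii) By Lemma \ref{lemsym} we may rescale so that $\alpha=\beta=1$. Let $\|q\|^2_{L^2}=\pi\mu$. We apply Lemma \ref{lemext} to $q$ and to $Q_\mu$. The two constants $c$ have the same modulus, so $\cN q=\eta\,\cN Q_\mu=\cN(\eta Q_\mu)$ for some $|\eta|=1$. Since $\cN$ is injective, $q=\eta Q_\mu$.
\end{proof}

\end{document}
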